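\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Isoparametric hypersurfaces in Damek--Ricci spaces]{Isoparametric hypersurfaces\\ in Damek--Ricci spaces of odd and even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isoparametric hypersurfaces of odd-dimensional Damek--Ricci spaces that touch a horosphere centered at the distinguished point at infinity. We also prove Cartan's formula in all Damek--Ricci spaces, and we construct two new series of examples in even dimensions.
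\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

A hypersurface of a Riemannian manifold is called isoparametric if, locally, it belongs to a family of parallel hypersurfaces each of which has constant mean curvature. Our main result is the following; the notation is explained after the statement.

\begin{MainTheorem}
Let $S$ be a Damek--Ricci space of odd dimension. Let $M$ be a connected hypersurface of $S$ that is tangent, at one point at least, to a horosphere centered at~$\infty$. Then $M$ is isoparametric if and only if it is an open part of:
\begin{enumerate}[{\rm (i)}]
\item a horosphere, or
\item a geodesic sphere, or
\item a tube around a left translate of $\Sigma_{\g{u}}$, for a nonzero Clifford submodule $\g{u}$ of $\g{v}$.
\end{enumerate}
\end{MainTheorem}

A Damek--Ricci space is built from a Euclidean space $\g{z}$ of dimension $k\geq 1$ and an orthogonal module $\g{v}$ of dimension $m>0$ over the Clifford algebra of $\g{z}$. We write $J_z$ for the action of $z\in\g{z}$. The space is the half-space $S=\{(v,z,t)\in\g{v}\times\g{z}\times\R:t>0\}$ with a solvable group structure and a left-invariant metric, see Subsection~\ref{sec:DR}. The horospheres centered at $\infty$ are the level sets of $t$. Since $m$ is even, $\dim S$ is odd exactly when $k$ is even, and then $S$ is not symmetric. For a submodule $\g{u}\subset\g{v}$ we put
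\[
\Sigma_{\g{u}}=\{(v,0,t)\in S: v\in\g{u},\ t+\tfrac14|v|^2=1\}.
\]
For $\g{u}=0$ this is a point, so (ii) is the case $\g{u}=0$ of (iii). The tubes around $\Sigma_{\g{u}}$ were shown to be isoparametric by Csik\'os and Horv\'ath~\cite{CH1,CH2}.

In a symmetric space of rank one, any hypersurface can be moved by an isometry so that it touches a level set of $t$. In a nonsymmetric Damek--Ricci space all isometries fix $\infty$, and tangency is a real restriction. It holds whenever $t$ has a local maximum on $M$. In particular:

\begin{corollary}\label{cor:bounded}
Let $M$ be a connected, properly embedded isoparametric hypersurface of an odd-dimensional Damek--Ricci space. Then either $M$ is one of the examples in the Main Theorem, or $M$ accumulates at $\infty$, that is, it is unbounded in $\g{v}\times\g{z}\times\R$.
\end{corollary}

\begin{theorem}\label{th:congruence}
If $k$ is even and $\g{v}$ is a sum of $l$ irreducible submodules, then the parallel families in the Main Theorem form exactly $l+3$ congruence classes.
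\end{theorem}

The first step of the proof needs neither the tangency nor the parity assumption. It extends Cartan's fundamental formula to all Damek--Ricci spaces. Throughout the paper $N=m+2k$, and mean curvature means the trace of the shape operator.

\begin{theorem}\label{th:Cartan}
Let $M$ be a connected isoparametric hypersurface of any Damek--Ricci space, not contained in a horosphere. Then, locally, $M$ lies on a tube around a minimal submanifold $\Sigma$ (or is parallel to $\Sigma$, if $\Sigma$ is a hypersurface). The tube of radius $r$ around $\Sigma$ has mean curvature
\[
\frac12\sum_j m_j\coth\frac{r-i\vartheta_j}{2},
\]
where the $\vartheta_j\in(-\pi,\pi]$ are distinct, the $m_j$ are positive integers with sum $N$, and
\begin{equation}\label{eq:Cartan}
\sum_{j\neq l}m_j\cot\frac{\vartheta_l-\vartheta_j}{2}=0\qquad\text{for each $l$.}
\end{equation}
\end{theorem}

Besides horospheres and the tubes around $\Sigma_{\g{u}}$, the examples previously known in nonsymmetric Damek--Ricci spaces are the tubes around the subgroups $W_{\g{w}}=\{(v,z,t):v\in\g{w}\}$, for proper subspaces $\g{w}\subset\g{v}$, due to D\'{\i}az-Ramos and Dom\'{\i}nguez-V\'azquez~\cite{DD}, and their left translates. We refer to all of these as the \emph{polynomial examples}, because by~\cite{CH2} they are precisely the level sets of the isoparametric functions $G(v,z,t)/t$ with $G$ polynomial. In even dimensions there are others.

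\begin{theorem}\label{th:examples}
Let $k=2n-1$ be odd.
\begin{enumerate}[{\rm (a)}]
\item Suppose that $\g{z}=\g{z}_+\oplus\g{z}_-$ and $\g{v}=\g{v}_+\oplus\g{v}_-$ are orthogonal decompositions with $\dim\g{z}_-=n$, such that $J_z$ preserves $\g{v}_\pm$ for $z\in\g{z}_+$ and interchanges them for $z\in\g{z}_-$. Then the tubes around the totally geodesic subgroup $\{v\in\g{v}_+,\,z\in\g{z}_+\}$ are isoparametric, and they are not polynomial examples. For each odd $k$, infinitely many modules $\g{v}$ have such a decomposition.
\item Let $k\in\{1,3,7\}$. Let $\g{w}\subset\g{v}$ be a subspace, not a submodule, such that $\R e+J_{\g{z}}e$ is a submodule for each $e\in\g{w}$; for instance, a proper nonzero subspace of an irreducible submodule. Let $\Pi_{\g{w}}$ be the orthogonal projection onto $\g{w}$, let $v_0\in\g{w}$, and put $w=t+\frac14|v|^2$. Then the regular level sets of
\[
F=\frac{\bigl|\Pi_{\g{w}}(wv-J_zv)-(w^2+|z|^2)v_0\bigr|^2}{4t\,(w^2+|z|^2)}
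\]
are isoparametric, and they are not polynomial examples. If $v_0\neq0$, they touch horospheres centered at $\infty$.
\end{enumerate}
\end{theorem}

In the symmetric spaces, (a) gives the known tubes around $\R H^l\subset\C H^l$, $\C H^l\subset\mathbb{H}H^l$ and $\mathbb{H}H^2\subset\mathbb{O}H^2$, see~\cite{BT}, and (b) gives isometric copies of the tubes around the $W_{\g{w}}$. In nonsymmetric spaces both series appear to be new. Part (a) shows that the tubes around $\R H^l\subset\C H^l$ are not the sporadic exception that~\cite{CH2} suggested they might be. Part (b) shows that the Main Theorem fails in every Damek--Ricci space with $k=1$, $3$ or $7$.

These results do not amount to a full classification in Damek--Ricci spaces. For even $k$ we do not classify the hypersurfaces that are transversal to all level sets of $t$, apart from those that are invariant under the center (Remark~\ref{rmk:center}). For odd $k$ we obtain only Theorems~\ref{th:Cartan} and~\ref{th:examples}.

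Isoparametric hypersurfaces were classified by Segre~\cite{Se} in Euclidean spaces and by Cartan~\cite{Ca} in real hyperbolic spaces, where formula~\eqref{eq:Cartan} originates. D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Sanmart\'{\i}n-L\'opez~\cite{DDS} solved the problem in complex hyperbolic spaces, which are the Damek--Ricci spaces with $k=1$. They lifted the hypersurface to anti-de Sitter space, applied Hahn's version~\cite{Ha} of Cartan's formula there, and proved a rigidity theorem for the focal submanifold. Damek--Ricci spaces~\cite{DR} are the natural next setting: by Heber's theorem~\cite{He}, together with the flat and rank one symmetric spaces they exhaust the simply connected homogeneous harmonic manifolds. The closest earlier result in this setting is the classification in~\cite{CH2}, which assumes a polynomial defining function from the outset. No algebraicity or completeness is assumed in the Main Theorem.

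We follow the general plan of~\cite{DDS}: first Cartan's formula, then the focal submanifold, then rigidity. The tools are different, since there is no Hopf fibration to lift along. We obtain Cartan's formula from the absence of logarithmic terms in an asymptotic expansion. Conditions of this kind are familiar for Schr\"odinger operators with trivial monodromy~\cite{DG}. The formula implies that an explicit family of quadratic forms on the focal submanifold is positive definite and has prescribed determinant. Near a normal geodesic that tends to $\infty$, these forms depend on a direction in a $k$-sphere, while their determinant does not. When $k$ is even, this forces the tangent space of the focal submanifold to be a Clifford submodule.

Section~\ref{sec:prelim} introduces the quadratic forms, and Section~\ref{sec:Cartan} proves Theorem~\ref{th:Cartan}. In Section~\ref{sec:focal} we determine the tangent space of the focal submanifold at one point, and in Section~\ref{sec:rigidity} we show that this determines the submanifold. Section~\ref{sec:examples} contains the new examples. The proofs are completed in Section~\ref{sec:proof}.

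\section{Preliminaries}\label{sec:prelim}

\subsection{Damek--Ricci spaces}\label{sec:DR}\hfill

Our reference is~\cite[Chapter~4]{BTV}. The maps $J_z$ are skew-symmetric with $J_z^2=-|z|^2$, and the bracket $\g{v}\times\g{v}\to\g{z}$ is defined by $\langle[u,v],z\rangle=\langle J_zu,v\rangle$. The product of $S$ is
\[
(v,z,t)(v',z',t')=\bigl(v+\sqrt t\,v',\ z+tz'+\tfrac12\sqrt t\,[v,v'],\ tt'\bigr).
\]
The metric is left-invariant, and it is the Euclidean one at $o=(0,0,1)$. With this metric $S$ is an analytic Hadamard manifold. It is harmonic: geodesic spheres of radius $r$ have volume density
\[
\Theta_0(r)=\bigl(2\sinh\tfrac r2\bigr)^{m+k}\cosh^k\tfrac r2 ,
\]
and Busemann functions $b$ satisfy $|\nabla b|=1$ and $\Delta b=N/2$.

Put $\g{c}=\R\oplus\g{z}$. For $\zeta=w+z\in\g{c}$ let $\bar\zeta=w-z$ and $J_\zeta=w+J_z$. Then $J_\zeta^*=J_{\bar\zeta}$ and $J_{\bar\zeta}J_\zeta=|\zeta|^2$, where $*$ denotes the adjoint. In particular, every nonzero submodule of $\g{v}$ has dimension at least $k+1$. Define $\beta\colon\g{v}\times\g{v}\to\g{c}$ by $\langle\beta(u,v),\zeta\rangle=\langle J_\zeta u,v\rangle$, that is, $\beta(u,v)=\langle u,v\rangle+[u,v]$.

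We will mostly use the \emph{affine coordinates} $(v,\zeta)\in\g{v}\oplus\g{c}$, where $\zeta=t+\frac14|v|^2+z$. Left translations are affine maps in these coordinates, $o=(0,1)$, and $\Sigma_{\g{u}}$ is the part of the affine subspace $\g{u}\times\{1\}$ that lies in $S$. The left-invariant orthonormal coframe is
\begin{equation}\label{eq:coframe}
t^{-1/2}\,dv,\qquad t^{-1}\bigl(d\zeta-\tfrac12\beta(v,dv)\bigr).
\end{equation}
Unless otherwise stated, we use it to write tangent vectors of $S$ as $X=(X_v,X_\zeta)\in\g{v}\oplus\g{c}$. The distance is given by (see~\cite[Section~1]{CH2})
\begin{equation}\label{eq:dist}
\cosh^2\frac{d(x,y)}2=\frac{|\Phi(x,y)|^2}{4t_xt_y},\qquad
\Phi(x,y)=\zeta_x+\bar\zeta_y-\tfrac12\beta(v_y,v_x).
\end{equation}

Let $\nu$ be a unit vector at $o$ and $r\in\R$. We systematically write
\[
\theta=\tanh\tfrac r2,\qquad \eta=\theta\nu,\qquad \kappa=1-\eta_\zeta\in\g{c}.
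\]
In this notation, the formula for the geodesics of $S$ in~\cite[\S4.1.11]{BTV} says that $y=\exp_o(r\nu)$ satisfies
\begin{equation}\label{eq:geodesic}
v_y=2J_\kappa^{-1}\eta_v,\qquad 1+\bar\zeta_y=\frac{2\kappa}{|\kappa|^2},\qquad t_y=\frac{1-\theta^2}{|\kappa|^2}.
\end{equation}

\subsection{Tubes and focal submanifolds}\label{sec:tubes}\hfill

Let $\Sigma\subset S$ be a submanifold of codimension $p+1\geq1$. Let $\nu$ be a unit normal vector at $x\in\Sigma$, with shape operator $A_\nu$, and let $\gamma(r)=\exp_x(r\nu)$. Consider the Jacobi tensor $Y$ on $\gamma'^\perp$ with $Y(0)=\mathrm{id}$, $Y'(0)=-A_\nu$ on $T_x\Sigma$, and $Y(0)=0$, $Y'(0)=\mathrm{id}$ on the normal vectors orthogonal to $\nu$. Put $\Theta_\nu=\det Y$. The tube of radius $r$ around $\Sigma$ has mean curvature $\Theta_\nu'/\Theta_\nu$ at $\gamma(r)$, with respect to $-\gamma'(r)$.

\begin{lemma}\label{lem:Wronskian}
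Let $r>0$, $y=\gamma(r)$ and $d_y=d(\cdot,y)$. Then $\Theta_\nu(r)=\Theta_0(r)\det\Hess_x(d_y|_\Sigma)$.
\end{lemma}

\begin{proof}
Let $C$ be the Jacobi tensor with $C(r)=0$ and $C'(r)=-\mathrm{id}$. Then $\det C(0)=\Theta_0(r)$, and $H=-C'(0)C(0)^{-1}$ is the Hessian of $d_y$ on $\nu^\perp$. The Wronskian $C^*Y'-C'^*Y$ is constant, so $Y(r)=C(0)^*(Y'(0)+HY(0))$. The last factor is block triangular, with diagonal blocks $H|_{T_x\Sigma}-A_\nu=\Hess_x(d_y|_\Sigma)$ and the identity.
\end{proof}

A small connected piece $M$ of a hypersurface, with a fixed unit normal field, is isoparametric if and only if $\Theta_\nu$ is the same function $\Theta_M$ at all of its points. We recall the following standard consequence, cf.~\cite[Chapter~8]{BCO}. Let $r_1\in\R$, and let $p\geq0$ be the order of vanishing of $\Theta_M$ at $r_1$. The map $x\mapsto\gamma_x(r_1)$, where $\gamma_x$ is the normal geodesic through $x$, has a differential with $p$-dimensional kernel everywhere. After shrinking $M$, its image is a submanifold of codimension $p+1$, and the vectors $\nu=\gamma_x'(r_1)$ fill an open subset of the unit normal bundle of this submanifold. For these vectors, $\Theta_\nu(r)$ is a constant multiple of $\Theta_M(r_1+r)$.

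\subsection{A family of quadratic forms}\label{sec:Q}\hfill

Let $B$ be the second fundamental form of $\Sigma$ as a submanifold of the affine space $\g{v}\oplus\g{c}$. It takes values in $T_xS/T_x\Sigma$, and it is equivariant under left translations. For a normal vector $\eta$ of any length with $\kappa=1-\eta_\zeta\neq0$, we define a quadratic form on $T_x\Sigma$ by
\begin{equation}\label{eq:Q}
Q_\eta(X)=|X_v|^2+|\kappa|^2|\ell_\eta X|^2-2\langle\eta,B(X,X)\rangle,\qquad
\ell_\eta X=X_\zeta-\beta(J_\kappa^{-1}\eta_v,X_v).
\end{equation}
The form $Q_0$ is the induced metric, and determinants are taken with respect to it. The form $Q_\eta$ is a rational function of $\eta$. If $\nu_\zeta\in\R$, then $Q_{\theta\nu}$ is a polynomial in $\theta$. Otherwise $\kappa\neq0$ for all real $\theta$. In both cases $Q_{\theta\nu}$ is defined and continuous for all $\theta\in\R$.

\begin{proposition}\label{prop:Q}
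With the notation above,
\begin{equation}\label{eq:Theta}
\Theta_\nu(r)=\bigl(2\sinh\tfrac r2\bigr)^{p}\cosh^{N-p}\tfrac r2\;\det Q_{\theta\nu}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $x=o$ and, by analyticity, $r>0$. Put $f_\eta=(1-\theta^2)\cosh^2(d_y/2)$. At the point $o+X$, in affine coordinates, \eqref{eq:dist} and~\eqref{eq:geodesic} give $\Phi=2\kappa/|\kappa|^2+\ell_\eta X$. We also have $\langle\kappa,\ell_\eta X\rangle=\langle1,X_\zeta\rangle-\langle\eta,X\rangle$ and $t=1+\langle1,X_\zeta\rangle-\frac14|X_v|^2$. Therefore
\begin{equation}\label{eq:f}
f_\eta(o+X)=\frac{|\kappa|^2|\Phi|^2}{4t}=1+\frac{|X_v|^2+|\kappa|^2|\ell_\eta X|^2-4\langle\eta,X\rangle}{4t}.
\end{equation}
Thus the Hessian of $f_\eta|_\Sigma$ at $o$ is $\frac12Q_\eta$. It also equals $\theta\Hess(d_y|_\Sigma)$. Now apply Lemma~\ref{lem:Wronskian}.
\end{proof}

If $\nu_\zeta\neq0$, we define $L_\nu\colon T_x\Sigma\to\g{c}$ by
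\[
L_\nu X=X_\zeta+\beta(J_{\nu_\zeta}^{-1}\nu_v,X_v).
\]
Since $\|J_a^{-1}-J_b^{-1}\|=|a-b|/(|a||b|)$ for nonzero $a,b\in\g{c}$, we have
\begin{equation}\label{eq:L}
|\kappa|\,|\ell_{\theta\nu}X-L_\nu X|\leq|X|/|\nu_\zeta|.
\end{equation}
Moreover, $\langle L_\nu X,\nu_\zeta\rangle=\langle X,\nu\rangle=0$, so $L_\nu$ has rank at most $k$.

\section{Cartan's formula}\label{sec:Cartan}

In this section $k$ is arbitrary and $M$ is a small connected piece of an isoparametric hypersurface.

\subsection{The complex zeros of the volume density}\hfill

\begin{lemma}\label{lem:entire}
There are distinct $r_j\in\C/2\pi i\mathbb{Z}$, positive integers $m_j$, and constants $C$, $\alpha$ such that
\[
\Theta_M(r)=Ce^{\alpha r}\prod_j\sinh^{m_j}\frac{r-r_j}2 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:Theta}, it suffices to show that the rational function $D_M(\theta)=\det Q_{\theta\nu}$, which is independent of the point of $M$, is a polynomial of degree at most $N$.

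As $\theta\to\infty$ we have $Q_{\theta\nu}=\theta^2Q'+O(\theta)$, with $Q'$ of rank at most $k$. For $\nu_\zeta\neq0$ this follows from~\eqref{eq:L}. For $\nu_\zeta=0$ we have $Q'(X)=|\beta(\nu_v,X_v)|^2=|[\nu_v,X_v]|^2$. As $\dim M=m+k$, we get $D_M=O(\theta^{N})$.

Suppose that $D_M$ has a pole. Write $\nu_\zeta=s+Z$ with $Z\in\g{z}$. Then $Z\neq0$ at every point of $M$, and the pole is a nonreal root of $|\kappa|^2=(1-s\theta)^2+|Z|^2\theta^2$. Hence $s$ and $|Z|$ are constant on $M$. By~\eqref{eq:geodesic}, the function $t(\gamma_x(r))/t(x)$ is independent of $x$. It tends to $0$ as $r\to\pm\infty$, so it has a maximum at some $r_1$. Let $\Sigma_1$ be the submanifold formed by the points $\gamma_x(r_1)$. The vectors $\gamma_x'(r_1)$ are orthogonal to $\partial_t$ and fill an open set of unit normal vectors. Thus $\Sigma_1$ is locally a union of $t$-lines.

The coordinate fields in the directions of $\g{z}$ are Killing fields. Hence the $\g{z}$-component of $\gamma_x'(r)$ is $Z\,t(\gamma_x(r))/t(x)$, and its length at $r=r_1$ is a positive constant. On the other hand, in the coordinates $(v,z,t)$ a conormal covector of $\Sigma_1$ remains conormal when it is translated along a $t$-line. By~\eqref{eq:coframe}, its components in $\g{v}$ and $\g{z}$ then scale like $\sqrt t$ and $t$, respectively. So the $\g{v}$-component of $\gamma_x'(r_1)$ vanishes. By~\eqref{eq:geodesic}, $v$ is constant along each $\gamma_x$, and $\nu_v=0$ on $M$. Then $M$ is tangent to the left-invariant distribution $\g{v}$, and hence also to $[\g{v},\g{v}]=\g{z}$. This contradicts $Z\neq0$.
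\end{proof}

Put $V_M=(\Theta_M^{1/2})''/\Theta_M^{1/2}$ and $V_0=(\Theta_0^{1/2})''/\Theta_0^{1/2}$. Both are rational functions of $e^r$.

\begin{lemma}\label{lem:Laplace}
The function $V_0-V_M$ is the derivative, with respect to $r$, of a rational function of $e^r$.
\end{lemma}

\begin{proof}
Fix $x_0\in M$. Let $U$ be a small neighborhood of a point $\gamma_{x_0}(r_*)$, with $r_*>0$ small. For $y\in U$, the function $d_y|_M$ has a unique minimum, which is nondegenerate. We denote the minimum value by $r=r(y)$. Choose $\varphi\in C_c^\infty(M)$ equal to $1$ near these minimum points, and set
\[
I_\lambda(y)=\Bigl(\frac{\lambda}{2\pi}\Bigr)^{(m+k)/2}\int_M\varphi\,\Theta_0(d_y)^{-1/2}e^{-\lambda d_y}.
\]
By Laplace's method with parameters~\cite[\S7.7]{Ho} and Lemma~\ref{lem:Wronskian},
\[
I_\lambda=\Theta_M(r)^{-1/2}e^{-\lambda r}\,b_\lambda,\qquad b_\lambda\sim1+a\lambda^{-1}+a_2\lambda^{-2}+\cdots\quad(\lambda\to+\infty),
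\]
where the expansion holds in $C^\infty(U)$.

Since $S$ is harmonic, the Laplacian in $y$ multiplies the integrand by $\lambda^2-V_0(d_y)$. A second application of Laplace's method gives
\[
(\Delta-\lambda^2)I_\lambda=\Theta_M(r)^{-1/2}e^{-\lambda r}\bigl(-V_0(r)+O(\lambda^{-1})\bigr).
\]
Since $M$ is isoparametric, $|\nabla r|=1$ and $\Delta r=\Theta_M'/\Theta_M$ on $U$. Therefore
\[
(\Delta-\lambda^2)I_\lambda=\Theta_M(r)^{-1/2}e^{-\lambda r}\bigl(-V_M(r)-2\partial_ra+O(\lambda^{-1})\bigr).
\]
Comparing the two expressions, we obtain $2\partial_ra=V_0-V_M$.

It remains to see that $a$ is rational in $\theta$ along $\gamma_{x_0}$. In a fixed chart of $M$ at $x_0$, the coefficient $a$ is a universal polynomial in the inverse Hessian of the phase $d_y$, in the derivatives of the phase of orders $3$ and $4$, and in the logarithmic derivatives of the amplitude of orders $1$ and $2$. By~\eqref{eq:f}, all derivatives of $f_\eta$ at $x_0$ are rational in $\theta$. We have $d_y=\Psi(f_\eta)$, where $\Psi(1)=r$ and $\Psi'(f)=1/(f\tanh(\Psi/2))$. So the derivatives of $\Psi$ at $1$ are rational in $\theta$. The same holds for $\Theta_0'/\Theta_0$ and its derivatives. Hence $a$ is rational in $\theta=(e^r-1)/(e^r+1)$.
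\end{proof}

\begin{proposition}\label{prop:Cartan}
Either $\Theta_M(r)=e^{\pm Nr/2}$, or $\alpha=0$, $\sum m_j=N$, and $r_j=r_0+i\vartheta_j$ for some $r_0\in\R$ and real numbers $\vartheta_j$ satisfying~\eqref{eq:Cartan}.
\end{proposition}

\begin{proof}
The function $V_0$ is even about each of its poles, so it has no residues. It tends to $N^2/16$ as $r\to\pm\infty$. By Lemma~\ref{lem:Laplace}, $V_M$ has no residues either. Moreover, $V_M-V_0$ has finite limits at $\pm\infty$. These limits vanish, because a rational function of $e^r$ cannot grow linearly in $r$.

Write $h=\Theta_M'/\Theta_M$, so that $V_M=\frac12h'+\frac14h^2$. The limits of $h$ at $\pm\infty$ are $\alpha\pm\frac12\sum m_j$, and both have absolute value $N/2$. If $\Theta_M$ has no zeros, then $\alpha=\pm N/2$. Otherwise $\alpha=0$ and $\sum m_j=N$.

In the latter case, $h=m_l/(r-r_l)+h_l+O(r-r_l)$ near $r_l$, and the residue of $V_M$ at $r_l$ is $m_lh_l/2$. Thus $h_l=0$, that is,
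\[
\sum_{j\neq l}m_j\coth\frac{r_l-r_j}2=0 .
\]
The real part of $\coth u$ has the same sign as the real part of $u$. Choosing $r_l$ with largest real part, we see that all $r_j$ have the same real part. Then~\eqref{eq:Cartan} follows.
\end{proof}

\subsection{The focal submanifold}\hfill

The first alternative characterizes horospheres. The argument is standard, cf.~\cite{RS}.

\begin{lemma}\label{lem:horosphere}
If $\Theta_M(r)=e^{\pm Nr/2}$, then $M$ is an open part of a horosphere.
\end{lemma}

\begin{proof}
Choose $\nu$ so that $\Theta_M=e^{-Nr/2}$, that is, $\tr A_\nu=N/2$. By Lemma~\ref{lem:Wronskian}, the form $\Hess d_{\gamma_x(r)}-A_\nu$ on $T_xM$ is nondegenerate for all $r>0$, and so it is positive definite. Letting $r\to\infty$ we get $\Hess b-A_\nu\geq0$, where $b$ is the Busemann function of $\gamma_x$. This form has trace zero, so it vanishes. Hence the Jacobi fields of the normal variation of $M$ are stable, and their norms do not increase. Thus all the rays $\gamma_x$ are asymptotic, and $M$ is orthogonal to the gradient of one Busemann function.
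\end{proof}

In the second alternative of Proposition~\ref{prop:Cartan}, let $\Sigma$ be the submanifold formed by the points $\gamma_x(r_0)$. We call it the \emph{focal submanifold}, even when it is a hypersurface. Take $\vartheta_j\in(-\pi,\pi]$, and let $p\geq0$ and $q\geq0$ be the multiplicities of $\vartheta=0$ and $\vartheta=\pi$. The codimension of $\Sigma$ is $p+1$. Since $\Theta_M$ is real, the other $\vartheta_j$ come in opposite pairs of equal multiplicity. Define
\begin{equation}\label{eq:D}
D(\theta)=\prod_{0<\vartheta_j<\pi}\Bigl(1+\theta^2\cot^2\frac{\vartheta_j}2\Bigr)^{m_j}.
\end{equation}

\begin{proposition}\label{prop:focal}
For all normal vectors $\eta$ of $\Sigma$ with $\eta_\zeta\neq1$ we have
\begin{equation}\label{eq:det}
\det Q_\eta=D(|\eta|).
\end{equation}
For all unit normal vectors $\nu$ and all $\theta\in\R$, the form $Q_{\theta\nu}$ is positive definite. Moreover, $\Sigma$ is minimal.
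\end{proposition}

\begin{proof}
We have
\[
\sinh\frac{r-i\vartheta}2\,\sinh\frac{r+i\vartheta}2=\cosh^2\frac r2\,\Bigl(\sin^2\frac\vartheta2+\theta^2\cos^2\frac\vartheta2\Bigr).
\]
So~\eqref{eq:Theta} and $\det Q_0=1$ give~\eqref{eq:det} on a nonempty open subset of each normal space. Both sides are rational in $\eta$, so the identity holds everywhere. As $D>0$ on $\R$ and $Q_0$ is positive definite, $Q_{\theta\nu}$ is positive definite by continuity. Finally, $Q_{\theta\nu}=2\theta\Hess(d_y|_\Sigma)=Q_0-2\theta A_\nu+O(\theta^2)$, and $D'(0)=0$ gives $\tr A_\nu=0$.
\end{proof}

Theorem~\ref{th:Cartan} follows from Proposition~\ref{prop:Cartan}, Lemma~\ref{lem:horosphere} and Proposition~\ref{prop:focal}. Here we use that hypersurfaces of constant mean curvature are analytic, so a connected one with an open part in a horosphere is contained in that horosphere.

\section{Focal submanifolds with a vertical normal vector}\label{sec:focal}

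In this section $k$ is even, and $\Sigma$ is the focal submanifold of an isoparametric hypersurface. We assume that $o\in\Sigma$ and that the vector $e_0=(0,1)\in\g{v}\oplus\g{c}$ is normal to $\Sigma$ at $o$. Our goal is the following.

\begin{proposition}\label{prop:tangent}
The tangent space $T=T_o\Sigma$ is a submodule of $\g{v}$.
\end{proposition}

By assumption $T\subset\g{v}\oplus\g{z}$. Put $c(X)=-2\langle e_0,B(X,X)\rangle$ and $R_\theta=Q_{\theta e_0}$. Then
\begin{equation}\label{eq:R}
R_\theta(X)=|X_v|^2+(1-\theta)^2|X_\zeta|^2+\theta\,c(X).
\end{equation}
This form is positive definite with determinant $D(\theta)$, for all real $\theta$. Let $\rho\colon T\to\g{v}$ be the projection $X\mapsto X_v$, and set
\[
P=\rho\,R_1^{-1}\rho^*.
\]
This is a positive semidefinite endomorphism of $\g{v}$ with image $\g{u}=\rho(T)$.

\subsection{The parity argument}\hfill

\begin{lemma}\label{lem:E}
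The map $E$ from the normal bundle of $\Sigma$ to $\g{v}\oplus\g{c}$, which sends a vector to its components in the frame~\eqref{eq:coframe}, is a local diffeomorphism at $e_0$.
\end{lemma}

\begin{proof}
The map $E$ is the identity on the normal space at $o$. Take a curve in $\Sigma$ through $o$ with velocity $X$. Along it, let $\eta$ be a normal field starting at $e_0$. Let $Y$ be a tangent field along the curve, which we write in affine coordinates. By~\eqref{eq:coframe},
\[
t^{-1/2}\langle\eta_v,Y_v\rangle+t^{-1}\langle\eta_\zeta,Y_\zeta-\tfrac12\beta(v,Y_v)\rangle=0 .
\]
Differentiating at $o$ gives
\[
\langle\dot\eta,Y\rangle=\tfrac12\langle X_v,Y_v\rangle-\langle e_0,B(X,Y)\rangle=\tfrac12R_1(X,Y).
\]
Since $R_1$ is nondegenerate, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:parity}
The endomorphism $P$ commutes with $J_z$ for all $z\in\g{z}$.
\end{lemma}

\begin{proof}
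Let $V\in\g{v}$ be small and $\omega\in\g{c}$ a unit vector. By Lemma~\ref{lem:E}, for small $\varepsilon\geq0$ the vector $\eta=(V,1-\varepsilon\omega)$ is normal to $\Sigma$ at a point $x(V,\varepsilon\omega)$ that depends smoothly on $(V,\varepsilon\omega)$. For this vector $\kappa=\varepsilon\omega$, and for $\varepsilon>0$
\[
|\kappa|^2|\ell_\eta X|^2=|\varepsilon X_\zeta-\beta(J_{\bar\omega}V,X_v)|^2 .
\]
Letting $\varepsilon\to0$ in~\eqref{eq:det}, we obtain on the tangent space at $x(V,0)$ the identity
\begin{equation}\label{eq:limit}
\det\bigl(R^V+|\beta(J_{\bar\omega}V,X_v)|^2\bigr)=D\bigl(\sqrt{1+|V|^2}\bigr).
\end{equation}
Here $R^V(X)=|X_v|^2-2\langle(V,1),B(X,X)\rangle$. This form depends smoothly on $V$, it does not depend on $\omega$, and $R^0=R_1$.

Let $J_0=\mathrm{id}$, and let $J_1,\dots,J_k$ correspond to an orthonormal basis of $\g{z}$. Then $|\beta(u,X_v)|^2=\sum_{a=0}^k\langle J_au,X_v\rangle^2$. Hence the left-hand side of~\eqref{eq:limit} is
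\[
\det R^V\cdot\bigl(1+\langle\tilde PJ_{\bar\omega}V,J_{\bar\omega}V\rangle+O(|V|^3)\bigr),\qquad \tilde P=\sum_{a=0}^kJ_a^*PJ_a .
\]
The right-hand side of~\eqref{eq:limit} does not depend on $\omega$, so neither does $J_{\bar\omega}^*\tilde PJ_{\bar\omega}$. In other words, $\tilde P$ commutes with $J_1,\dots,J_k$.

The maps $\sigma_a(A)=J_a^*AJ_a$, $a=1,\dots,k$, are commuting involutions of $\mathrm{End}(\g{v})$, and
\[
\tilde P=(1+\sigma_1+\dots+\sigma_k)P .
\]
The eigenvalues of $1+\sigma_1+\dots+\sigma_k$ are odd integers, because $k$ is even. So this operator is invertible. It commutes with each $\sigma_a$, and $\sigma_a\tilde P=\tilde P$. Thus $\sigma_aP=P$.
\end{proof}

\subsection{The tangent space}\hfill

By Lemma~\ref{lem:parity}, $\g{u}$ and all eigenspaces of $P$ are submodules. Put $K=T\cap\g{v}$. This is the kernel of the map $T\to\g{z}$, $X\mapsto X_\zeta$, so its codimension $d$ in $T$ is at most $k$. For $X\in K$, the number $R_\theta(X)=|X|^2+\theta c(X)$ is positive for all $\theta$. Hence $c(X)=0$ for $X\in K$.

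\begin{lemma}\label{lem:projection}
The endomorphism $P$ is the orthogonal projection onto $\g{u}$. Moreover,
\[
\deg D=2d\qquad\text{and}\qquad D'(1)/D(1)=\dim T-\dim\g{u}.
\]
\end{lemma}

\begin{proof}
On $\g{u}$, the inverse of $P$ is the quadratic form $\bar R(Y)=\min\{R_1(X):\rho X=Y\}$. The minimum is attained at a vector $\hat Y$ that depends linearly on $Y$. Let $\g{e}$ be an eigenspace of $\bar R$, with eigenvalue $\mu$. It is a submodule, so $\dim\g{e}\geq k+1$.

The codimension of $K$ in $\g{u}$ is at most $k$, so there is a nonzero $Y\in\g{e}\cap K$. Then $\bar R(Y)\leq R_1(Y)=|Y|^2$, and $\mu\leq1$. The codimension of $K$ in $T$ is at most $k$, so there is also a nonzero $Y\in\g{e}$ with $\hat Y\in K$. Then $\bar R(Y)=R_1(\hat Y)=|Y|^2$, and $\mu=1$. This proves the first claim.

It follows that $R_1(X)\geq|X_v|^2$, that is, $c\geq0$. As $c$ vanishes on $K$, the subspace $K$ lies in the kernel of $c$. So $K$ and its orthogonal complement $K'$ in $T$ are orthogonal for every $R_\theta$. On $K$ the form $R_\theta$ is independent of $\theta$. On $K'$ the coefficient $|X_\zeta|^2$ of $\theta^2$ is positive definite. Hence $\deg D=2d$. Finally, by~\eqref{eq:R},
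\[
D'(1)/D(1)=\tr(R_1^{-1}c)=\tr\bigl(R_1^{-1}(R_1-\rho^*\rho)\bigr)=\dim T-\tr P .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tangent}]
It suffices to show that $d=0$, since then $T=K=\g{u}$.

Assume first that $\g{u}\neq\g{v}$. Take a unit vector $V\in\g{v}$ orthogonal to $\g{u}$. Then $\nu=(V,0)$ is normal to $\Sigma$ at $o$. Since $\g{u}$ is a submodule, $\beta(V,X_v)=0$ for all $X\in T$. Thus $Q_{\theta\nu}=Q_0-2\theta\langle\nu,B\rangle$. This form is positive definite for all $\theta$, so it is constant. Hence $D=1$ and $d=0$.

Assume now that $\g{u}=\g{v}$. As $\dim T=m+k-p$, Lemma~\ref{lem:projection} and~\eqref{eq:D} give
\[
k-p=\frac{D'(1)}{D(1)}=\sum_{0<\vartheta_j<\pi}m_j(1+\cos\vartheta_j).
\]
Summing over all $j$, we get $\sum_jm_j(1+\cos\vartheta_j)=2p+2(k-p)=2k$. Since $\sum_j m_j=m+2k$, this means
\begin{equation}\label{eq:moment}
\sum_jm_j\cos\vartheta_j=-m .
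\end{equation}
Next, multiply~\eqref{eq:Cartan} by $m_l\sin\vartheta_l$ and sum over $l$. Using $(\sin a-\sin b)\cot\frac{a-b}2=\cos a+\cos b$, we get $\sum_jm_j(N-m_j)\cos\vartheta_j=0$. By Lemma~\ref{lem:projection}, the $m_j$ with $0<\vartheta_j<\pi$ add up to $d$. So~\eqref{eq:moment} yields
\begin{equation}\label{eq:virial}
Nm=-\sum_jm_j^2\cos\vartheta_j\leq q^2-p^2+2d^2 .
\end{equation}
Now $N=p+q+2d$ and $d=\dim T-\dim K\geq k-p$. Therefore $q-p=m+2(k-p-d)\leq m$, and $q^2-p^2\leq m(p+q)$. If $d>0$, then $2d^2<2dm$, because $d\leq k<m$. The right-hand side of~\eqref{eq:virial} is then smaller than $m(p+q+2d)=Nm$, a contradiction. Hence $d=0$.
\end{proof}

\section{Rigidity of the focal submanifold}\label{sec:rigidity}

The next result holds for every $k$.

\begin{theorem}\label{th:rigidity}
Let $\Sigma$ be a submanifold of $S$ through $o$ such that $Q_{\theta\nu}$ is positive definite for all unit normal vectors $\nu$ and all $\theta\in\R$. If $T_o\Sigma$ is a submodule $\g{u}$ of $\g{v}$, then $\Sigma$ coincides with $\Sigma_{\g{u}}$ near $o$.
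\end{theorem}

\begin{proof}
Let $\nu$ be a unit normal vector with $|\nu_\zeta|\geq\frac12$ and $\|L_\nu\|\leq1$. For $|\theta|\geq1$ we have $|\kappa|\leq2|\theta|$. So the positivity of $Q_{\pm\theta\nu}$ and~\eqref{eq:L} give
\[
2|\theta|\,|\langle\nu,B(X,X)\rangle|\leq\Bigl(1+\bigl(2|\theta|\,\|L_\nu\|+2\bigr)^2\Bigr)|X|^2 .
\]
Take $|\theta|=1/\|L_\nu\|$, or let $\theta\to\infty$ if $L_\nu=0$. We obtain
\begin{equation}\label{eq:B}
|\langle\nu,B(X,X)\rangle|\leq9\,\|L_\nu\|\,|X|^2 .
\end{equation}

Let $\tau(x)\subset\g{v}\oplus\g{c}$ be the tangent space of $\Sigma$ at $x$ in affine coordinates, so that $\tau(o)=\g{u}$. Let $X'\in\tau(x)$ be the expression of $X\in T_x\Sigma$ in these coordinates, and let $\xi\perp\tau(x)$ be the expression of the covector $\langle\nu,\cdot\rangle$. By~\eqref{eq:coframe}, $\xi_\zeta=\nu_\zeta/t$ and $\xi_v=t^{-1/2}\nu_v-\frac12J_{\xi_\zeta}v$. It follows that
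\[
t\,L_\nu X=X'_\zeta+\beta(J_{\xi_\zeta}^{-1}\xi_v,X'_v).
\]
The right-hand side is a smooth function of $(X',\xi)$ for $\xi_\zeta\neq0$, and it does not otherwise involve the point $x$. It vanishes when $X'\in\g{u}$ and $\xi\perp\g{u}$, because $\g{u}$ is a submodule. Hence, for $x$ near $o$ and $|\nu_\zeta|\geq\frac12$,
\[
\|L_\nu\|\leq C\dist(\tau(x),\g{u}),
\]
where the distance is taken in the Grassmannian and $C$ is a constant.

The normal space at $o$ contains $\g{c}$. So the normal spaces near $o$ have a continuous frame of unit vectors $\nu$ with $|\nu_\zeta|\geq\frac12$. The differential of the Gauss map $\tau$ is given by $B$. Thus~\eqref{eq:B} implies $\|d\tau\|\leq C'\dist(\tau,\g{u})$ near $o$. By Gronwall's inequality, $\tau$ is constant near $o$. So $\Sigma$ is locally an open part of the affine subspace $\g{u}\times\{1\}$.
\end{proof}

\section{New examples}\label{sec:examples}

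In this section we prove Theorem~\ref{th:examples}. We use one property of the polynomial examples other than horospheres, see~\cite{CH2}. If $r$ is the distance to the focal submanifold, then $t\sinh^2(r/2)$ is a polynomial, and the volume density of the tubes is a multiple of $\sinh^p(r/2)\cosh^q(r/2)$.

\subsection{Tubes around totally geodesic subgroups}\hfill

Let $\Sigma=\{v\in\g{v}_+,\,z\in\g{z}_+\}$ be as in part~(a). It is the fixed point set of the isometric automorphism of $S$ that changes the sign of $\g{v}_-$ and $\g{z}_-$. So it is a totally geodesic subgroup, and it suffices to compute $Q_\eta$ at $o$. Since $\Sigma$ is open in an affine subspace, $B=0$. The tangent space at $o$ is $\g{v}_+\oplus\g{c}_+$, where $\g{c}_+=\R\oplus\g{z}_+$ has dimension $n$.

Let $\eta=(V,Z)$ with $V\in\g{v}_-$ and $Z\in\g{z}_-$, and put $\chi=|\kappa|^2=1+|Z|^2$. Then $J_\kappa^{-1}V=(V+J_ZV)/\chi$, with $J_ZV\in\g{v}_+$. For $X_v\in\g{v}_+$ we have $\beta(V,X_v)\in\g{z}_-$ and $\beta(J_ZV,X_v)\in\g{c}_+$. The linear map $X_\zeta\mapsto X_\zeta+\beta(J_ZV,X_v)/\chi$, with $X_v$ fixed, has determinant one. It transforms $Q_\eta$ into
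\[
|X_v|^2+\chi^{-1}|\beta(V,X_v)|^2+\chi|X_\zeta|^2 .
\]
As $z$ runs over an orthonormal basis of $\g{z}_-$, the $n$ vectors $J_zV\in\g{v}_+$ are orthogonal and have length $|V|$. Hence
\[
\det Q_\eta=(1+|V|^2/\chi)^n\chi^n=(1+|\eta|^2)^n .
\]
By~\eqref{eq:Theta}, $\Theta_\nu(r)=\sinh^pr\,\cosh^nr$ with $p=\frac m2+n-1$, for every unit normal vector $\nu$. So the tubes are isoparametric. They are not polynomial examples, since $\Theta_\nu$ vanishes at $r=i\pi/2$.

To find such decompositions, split $\g{z}=\g{z}_+\oplus\g{z}_-$ with $\dim\g{z}_-=n$, and take any module $(\g{v}_0,J^0)$. Define a module structure on $\g{v}=\g{v}_0\oplus\g{v}_0$ by $J_z=J_z^0\oplus(\pm J_z^0)$ for $z\in\g{z}_\pm$. Then the subspaces $\g{v}_\pm=\{(u,\pm u):u\in\g{v}_0\}$ have the required properties.

\subsection{Examples with a pole at a finite boundary point}\hfill

The hypothesis on $e$ in part~(b) is a pointwise form of the $J^2$-condition of~\cite{CDKR}. It holds for all vectors of an irreducible submodule when $k\in\{1,3,7\}$, because such a submodule has dimension $k+1$.

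By~\eqref{eq:dist}, the Busemann function of a boundary point $\xi\in\g{v}\times\g{z}\times\{0\}$ is $b_\xi=\log(|\Phi(\cdot,\xi)|^2/t)$. Put $b=b_0=\log(|\zeta|^2/t)$. For $e\in\g{w}$ define
\[
\phi_e=-\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}b_{(\varepsilon e,0,0)}=\frac{\langle J_\zeta e,v\rangle}{|\zeta|^2},\qquad
f_e=\tfrac12\exp(b/2)\bigl(\phi_e-\langle v_0,e\rangle\bigr).
\]
All the functions $\exp(b_\xi/2)$ are eigenfunctions of $\Delta$ with eigenvalue $(N+1)/4$. Differentiating in $\xi$, we see that $f_e$ is one too. Differentiating $|\nabla b_\xi|^2=1$ gives $\langle\nabla\phi_e,\nabla b\rangle=0$.

We claim that $|\nabla\phi_e|^2=|e|^2\exp(-b)$. We may assume $|e|=1$. By~\eqref{eq:coframe}, any function $\phi$ with Euclidean partial gradients $\phi_v$ and $\phi_\zeta$ satisfies
\[
|\nabla\phi|^2=t\bigl(|\phi_v|^2+\langle\phi_v,J_{\phi_\zeta}v\rangle+w|\phi_\zeta|^2\bigr).
\]
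Put $\delta=\beta(e,v)$ and $\delta'=\delta-2\langle\delta,\zeta\rangle\zeta/|\zeta|^2$. For $\phi=\phi_e$ we have $\phi_v=J_\zeta e/|\zeta|^2$ and $\phi_\zeta=\delta'/|\zeta|^2$. The Clifford relations give $J_{\delta'}=-J_\zeta J_{\bar\delta}J_\zeta/|\zeta|^2$. Therefore
\[
|\nabla\phi_e|^2=\frac{t}{|\zeta|^4}\bigl(|\zeta|^2-\langle J_\delta e,J_\zeta v\rangle+w|\delta|^2\bigr).
\]
The orthogonal projection of $v$ onto $J_{\g{c}}e$ is $J_\delta e$, and $J_{\g{c}}e$ is a submodule. So $\langle J_\delta e,J_\zeta v\rangle=\langle J_\delta e,J_\zeta J_\delta e\rangle=w|\delta|^2$, and the claim follows.

Thus $|\nabla f_e|^2=\frac14(|e|^2+f_e^2)$. By polarization, $\langle\nabla f_e,\nabla f_{e'}\rangle=\frac14(\langle e,e'\rangle+f_ef_{e'})$ for $e,e'\in\g{w}$. The function in part~(b) is $F=\sum_i f_{e_i}^2$, where the $e_i$ form an orthonormal basis of $\g{w}$. Hence
\[
|\nabla F|^2=F+F^2,\qquad \Delta F=\bigl(\tfrac N2+1\bigr)F+\tfrac12\dim\g{w}.
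\]
So the regular level sets of $F$ are isoparametric, and $F=\sinh^2(r/2)$, where $r$ is the distance to the focal submanifold $F^{-1}(0)$.

Up to polynomial terms, $4tF$ equals $|\Pi_{\g{w}}J_{\bar\zeta}v|^2/|\zeta|^2$. This expression is homogeneous of degree zero in $\zeta$. So it is a polynomial only if it is independent of $\zeta$, that is, only if $\g{w}$ is a submodule. Hence these hypersurfaces are not polynomial examples.

Finally, on the level set $F=c$ we have $|v_0||\zeta|\leq|v|+2\sqrt{ct}\leq2(1+\sqrt c)|\zeta|^{1/2}$. If $v_0\neq0$, the level set is therefore bounded in $\g{v}\oplus\g{c}$, and $t$ attains a maximum on it. This finishes the proof of Theorem~\ref{th:examples}.

\section{Proofs of the Main Theorem and Theorem~\ref{th:congruence}}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
Horospheres and geodesic spheres are isoparametric because $S$ is harmonic. The tubes around $\Sigma_{\g{u}}$ are isoparametric by~\cite[Main Theorem~(iii)]{CH2}. The tube of radius $r$ is the level set
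\begin{equation}\label{eq:level}
\frac{|\zeta-1|^2+|\Pi_{\g{u}^\perp}v|^2}{4t}=\sinh^2\frac r2 .
\end{equation}

Conversely, let $M$ be isoparametric and tangent at $x$ to a level set of $t$. Then the normal geodesic through $x$ is a $t$-line. By Theorem~\ref{th:Cartan}, either $M$ is an open part of a horosphere, or a neighborhood of $x$ in $M$ has a focal submanifold $\Sigma$. In the second case the $t$-line meets $\Sigma$ orthogonally. After a left translation, it does so at $o$, so that $e_0$ is normal to $\Sigma$. By Proposition~\ref{prop:tangent}, $T_o\Sigma$ is a submodule $\g{u}$ of $\g{v}$. By Proposition~\ref{prop:focal} and Theorem~\ref{th:rigidity}, $\Sigma$ coincides with $\Sigma_{\g{u}}$ near $o$. So a neighborhood of $x$ in $M$ lies in a level set~\eqref{eq:level}. Since $M$ is connected and analytic, all of $M$ lies in this level set. For $\g{u}=0$ the level set is a geodesic sphere.
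\end{proof}

Corollary~\ref{cor:bounded} follows, because $t$ attains a maximum on every nonempty closed subset of $S$ that is bounded in $\g{v}\times\g{z}\times\R$.

\begin{proof}[Proof of Theorem~\ref{th:congruence}]
The level sets~\eqref{eq:level} and the horospheres with center different from $\infty$ are bounded. So all the families in the Main Theorem do satisfy its tangency hypothesis.

For even $k$, all irreducible Clifford modules are isomorphic. Hence two submodules of $\g{v}$ of the same dimension are related by an orthogonal map $g$ that commutes with all $J_z$. The map $(v,z,t)\mapsto(gv,z,t)$ is an isometry of $S$. Since $\dim\Sigma_{\g{u}}=\dim\g{u}$, cases (ii) and (iii) give exactly $l+1$ classes.

Left translations act transitively on the boundary points different from $\infty$. As $S$ is not symmetric, all its isometries fix $\infty$, see~\cite[Chapter~4]{BTV}. So the horosphere foliations form two further classes.
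\end{proof}

\begin{remark}\label{rmk:center}
Proposition~\ref{prop:focal} also settles, for every $k$, the case where $M$ is tangent to the distribution $\g{z}$ at every point. If $M$ is not contained in a horosphere, then $\Sigma$ is locally invariant under translations in $z$. For a unit normal vector $\nu=(V,s)$ and $Z\in\g{z}$ we get $Q_{\theta\nu}(Z)=(1-s\theta)^2|Z|^2$, so positivity forces $s=0$. Thus, in affine coordinates, $\Sigma$ is locally the product of a submanifold of $\g{v}$ with $\g{c}$. Choosing $X_\zeta=\theta\beta(V,X_v)$ in~\eqref{eq:Q} and using positivity again, we get $B=0$. Hence $\Sigma$ is an open part of a left translate of some $W_{\g{w}}$.

Consequently, in odd dimensions, an isoparametric hypersurface that is not a polynomial example must be transversal to every level set of $t$, and it cannot be invariant under the center. We do not know whether such a hypersurface exists.
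\end{remark}

\end{document}
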